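# Non-r-partite extremal graphs for color-critical graphs: all 3-chromatic graphs, and the Fang–Lin conjecture in every chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every 3-chromatic color-critical graph $H$ and all large $n$, we determine the maximum size of a non-bipartite $H$-free graph of order $n$, and the unique such graph of maximum spectral radius. For every $r\ge2$, we determine the non-$r$-partite Turán number exactly whenever it is $e(T_{n,r})-n/r+o(n)$, and we prove the Fang–Lin conjecture in that whole range. Outside that range we disprove the conjecture for every $r\ge 2$.

## 1. Introduction

Throughout, $r\ge2$ and $H$ is a graph on $h$ vertices with $\chi(H)=r+1$. We assume that $H$ is *color-critical*: it has a *critical edge*, one whose deletion lowers the chromatic number. Write $\rho$ for the adjacency spectral radius and $t_r(n)$ for the size of the Turán graph $T_{n,r}$.

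Among the $H$-free non-$r$-partite graphs of order $n$, let $\mathrm{EX}_{r+1}(n,H)$ be those of maximum size $\mathrm{ex}_{r+1}(n,H)$. Let $\mathrm{SPEX}_{r+1}(n,H)$ be those of maximum spectral radius. Fang and Lin [3] determined both families for the theta graphs $\theta(1,q,s)$ with $q$ even. They conjectured that every $H$ satisfies
$$\mathrm{SPEX}_{r+1}(n,H)\subseteq \mathrm{EX}_{r+1}(n,H)\quad\text{for all large }n.\tag{FL}$$

### Previous results

Brouwer [1] proved that $\mathrm{ex}_{r+1}(n,K_{r+1})=t_r(n)-\lfloor n/r\rfloor+1$ for $n\ge 2r+1$. Besides the theta graphs above, (FL) is known for cliques [4, 5], odd cycles (see [3]), books [6, 7] and complete split graphs [12]. The edge problem for even wheels is solved in [14]. Simonovits [11] gave a general structural theory for edge problems with chromatic side conditions.

The strongest results on (FL) that we know are the following.

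* O and Wu [10] proved (FL) for "$s$-embeddable" graphs $H$, assuming that $\mathrm{ex}_{r+1}(n,H)=t_r(n)-\lfloor n/r\rfloor+2(s-1)$. They also found the spectral extremal graphs for complete multipartite $H$. They report that their edge count was obtained independently by Wang and Zhao.
* Wu and Lu [13] disproved (FL) for one graph with $r=4$.

### New results

For $\mathbf n=(n_1,\dots,n_r)$, let $K(\mathbf n)$ be the complete $r$-partite graph with parts $V_i$ of sizes $n_i$. We use two standard constructions.

* For $a,b\ge1$, the graph $X(\mathbf n;a,b)$ is $K(\mathbf n)$ with a new vertex $v$ joined to $a$ vertices of $V_1$, to $b$ vertices of $V_2$, and to all of $V_3,\dots,V_r$.
* The graph $Y(\mathbf n)$ is $X(\mathbf n;1,1)$ minus the edge between the neighbors of $v$ in $V_1$ and $V_2$.

Neither is $r$-partite when $n_1,n_2\ge2$. Call $\mathbf n$ *balanced* if $\sum n_i=n-1$ and the numbers $n_1+1,n_2+1,n_3,\dots,n_r$ differ pairwise by at most one.

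Say that $H$ has **type I** if $H\not\subseteq Y(h,\dots,h)$, and **type II** otherwise. Call $(a,b)$ *$X$-admissible* if $X(\mathbf n;a,b)$ is $H$-free when all $n_i$ are large. The set of these pairs is closed under decreasing a coordinate. Every such pair has $a,b<h$, because
$$H\text{ is contained in }K(h,\dots,h)\text{ plus one edge.}\tag{1}$$
Let $c(H)$ be the maximum of $a+b$ over the $X$-admissible pairs, with $c(H)=1$ if there are none.

**Theorem 1.** *Let $r\ge2$ and let $n$ be large.*

*(i) If $H$ has type I, then*
$$\mathrm{ex}_{r+1}(n,H)=t_r(n)-\lfloor n/r\rfloor+c(H),$$
*and (FL) holds. More precisely, with $\mathbf n$ balanced:*

* *the edge-extremal graphs are the $H$-free non-$r$-partite graphs obtained from some $X(\mathbf n;a,b)$ by deleting $a+b-c(H)$ edges between $N(v)\cap V_1$ and $N(v)\cap V_2$;*
* *every spectral-extremal graph is some $Y(\mathbf n)$ if $c(H)=1$, and some $X(\mathbf n;a,b)$ with $a+b=c(H)$ otherwise.*

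*(ii) If $H$ has type II, then $\mathrm{ex}_{r+1}(n,H)\le t_r(n)-2n/r+o(n)$.*

Since $Y(\mathbf n)$ is $K_{r+1}$-free, (FL) holds for every color-critical $H$ that contains $K_{r+1}$. The definition of $s$-embeddability in [10] gives type I and $c(H)=2(s-1)$. So the numerical hypothesis of O and Wu holds automatically.

For $r=2$ we also solve type II. Here the definitions can be read directly from $H$:

* $H$ has type II if and only if it has a vertex $w$ of degree two, with nonadjacent neighbors, such that $H-w$ is bipartite.
* The pair $(a,b)$ is $X$-admissible if and only if there is no vertex $w$ and proper 2-coloring of $H-w$ in which $w$ has at most $a$ neighbors of the first color and at most $b$ of the second.

For nonempty $P,Q\subseteq V_1$, let $Z(n_1,n_2;P,Q)$ be $K(n_1,n_2)$ with two new adjacent vertices $u,v$, where $u$ is joined to $P$ and $v$ to $Q$. Call a pair $(p,q)$ with $1\le p\le q$ *$Z$-admissible* if $H$ has no critical edge $xy$ with
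$$d_H(x)\le p+1\quad\text{and}\quad d_H(x)+d_H(y)\le q+2 .$$
For type II these pairs form a finite nonempty set (Lemma 9). Let $s(H)$ be the maximum of $p+q$ over this set.

**Theorem 2.** *Let $H$ be any color-critical graph with $\chi(H)=3$, and let $n$ be large. Then $\mathrm{SPEX}_3(n,H)$ consists of a single graph.*

*(i) If $H$ has type I, then $\mathrm{ex}_3(n,H)=\lfloor (n-1)^2/4\rfloor+c(H)$. Put $\mathbf n=(\lfloor\frac{n-1}2\rfloor,\lceil\frac{n-1}2\rceil)$. The spectral-extremal graph is $Y(\mathbf n)$ if $c(H)=1$. Otherwise it is $X(\mathbf n;a,b)$, where, among the $X$-admissible pairs with sum $c(H)$, the pair $(a,b)$ maximizes $ab$ for odd $n$ and maximizes $a$ for even $n$.*

*(ii) If $H$ has type II, then $\mathrm{ex}_3(n,H)=\lfloor (n-2)^2/4\rfloor+1+s(H)$. The edge-extremal graphs are the $H$-free graphs $Z(n_1,n_2;P,Q)$ of order $n$ with $|n_1-n_2|\le1$ and $|P|+|Q|=s(H)$. The spectral-extremal graph is $Z(\lfloor\frac{n-2}2\rfloor,\lceil\frac{n-2}2\rceil;P,Q)$, where $P\subseteq Q$ and $(|P|,|Q|)=(p^*,q^*)$ is the $Z$-admissible pair that lexicographically maximizes $(p^2+q^2,\,pq)$.*

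*Consequently, (FL) holds for $H$ if and only if $H$ has type I, or has type II and $p^*+q^*=s(H)$.*

**Theorem 3.** *For every $r\ge2$ and every $D\ge 1$, there is a connected color-critical graph $H$ with $\chi(H)=r+1$ such that, for all large $n$, every graph in $\mathrm{SPEX}_{r+1}(n,H)$ has at most $\mathrm{ex}_{r+1}(n,H)-D$ edges. For $D=1$ one can take $|V(H)|=17$ when $r=2$, and $|V(H)|=r+5$ when $r\ge3$.*

A generalized theta graph with $k+1\ge3$ paths is 3-chromatic and color-critical exactly when one path differs in parity from the other $k$. Theorem 2 settles all these graphs. The graphs of [3] are those with $k=2$ and a path of length one.

**Corollary 4.** *Let $H$ be such a generalized theta graph, and let $\ell$ be the length of its exceptional path. Then (FL) holds, and for large $n$:*

| Case | $\mathrm{ex}_3(n,H)$ | Spectral-extremal graph |
|---|---|---|
| $\ell=1$ | $\lfloor (n-1)^2/4\rfloor+2k-2$ | $X$ with $a=b=k-1$ |
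| $\ell=2$, some path has length 1 | $\lfloor (n-1)^2/4\rfloor+1$ | $Y$ |
| $\ell=2$, no path has length 1 | $\lfloor (n-2)^2/4\rfloor+2k+1$ | $Z$ with $p^*=q^*=k$ |
| $\ell\ge3$ | $\lfloor (n-2)^2/4\rfloor+3$ | $Z$ with $p^*=q^*=1$ |

We do not determine the exact values for type II when $r\ge3$.

## 2. Graphs close to the Turán graph

Put $\kappa=1-1/r$. We work with sequences of graphs whose order $n$ tends to infinity. Since it suffices to rule out a sequence of counterexamples, we may pass to subsequences. All $o(\cdot)$ terms are uniform over vertices.

We use two published results.

* **Spectral stability** ([8]; stated in this form in [2]). If $G$ is $H$-free and $\rho(G)\ge\kappa n-o(n)$, then $G$ differs from $T_{n,r}$ in $o(n^2)$ edges.
* **Spectral critical edge theorem** [9]. If $G$ is $H$-free and $n$ is large, then $\rho(G)\le\rho(T_{n,r})\le\kappa n$. In particular, $e(G)\le\kappa n^2/2$.

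In this section $G$ is $H$-free and $\rho=\rho(G)\ge\kappa n-o(n)$. As $\rho\ge 2e(G)/n$, this covers the case $e(G)\ge t_r(n)-o(n^2)$.

Fix a partition $U_1,\dots,U_r$ of $V(G)$ with the maximum number of crossing edges. By stability, there are $o(n^2)$ edges inside parts, $|U_i|=n/r+o(n)$, and $o(n^2)$ crossing pairs are nonadjacent. Write $d_j(u)=|N(u)\cap U_j|$. Maximality gives
$$d_j(u)\ge d_i(u)\qquad\text{for all } u\in U_i \text{ and all } j.\tag{2}$$
For $u\in U_i$ and $j\ne i$, define the *deficiencies*
$$\delta_j(u)=1-\frac{d_j(u)}{|U_j|},\qquad \delta(u)=\sum_{j\ne i}\delta_j(u)\in[0,r-1].$$

Call a set *large* if it has at least $\gamma n$ elements for some fixed $\gamma>0$. We repeatedly use the following fact.

**(E)** *If $W_i\subseteq U_i$ is large for each $i$, and $t$ is fixed, then there are $t$-sets $T_i\subseteq W_i$ that are pairwise completely joined. They can be chosen to avoid any bounded set of vertices.*

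Indeed, if the $T_i$ are chosen at random, the expected number of nonadjacent crossing pairs among them is $o(1)$.

**Lemma 5.**

*(a) Every $u\in U_i$ has $d_i(u)=o(n)$. Hence $d(u)=\kappa n-\delta(u)n/r+o(n)$.*

*(b) If $uv$ is an edge inside $U_i$, then $\delta_j(u)+\delta_j(v)\ge1-o(1)$ for some $j\ne i$.*

*(c) If $H$ has type II, then no vertex $v$ has distinct neighbors $x,y$ for which the sets $N(y)\cap U_1$, $N(x)\cap U_2$ and $N(v)\cap N(x)\cap N(y)\cap U_j$ $(3\le j\le r)$ are all large.*

*(d) If $H$ has type II and $G$ is not $r$-partite, then some three vertices have total deficiency at least $2-o(1)$.*

*Proof.* (a) Otherwise, by (2), all the sets $N(u)\cap U_j$ are large. Then (E) and (1) give a copy of $H$.

(b) Otherwise $u$ and $v$ have a large common neighborhood in every other part. Again (E) and (1) give a copy of $H$.

(c) Apply (E) to the listed sets. Adding $x$ to $T_1$ and $y$ to $T_2$, and including $v$, gives a graph containing $Y(h,\dots,h)$ and hence $H$.

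(d) Some part contains an edge $uv$. By (b), we may assume that $u,v\in U_1$, that $\delta_2(u)+\delta_2(v)\ge1-o(1)$, and that $\delta_2(u)\le\delta_2(v)$. By (2), $v$ has a neighbor $y\in U_2$.

Suppose that $\delta(u)+\delta(v)+\delta(y)\le2-\gamma$ for a fixed $\gamma>0$. Then $\delta_2(u)\le1-\gamma/2$. Also, each of the numbers $\delta_1(y)$ and $\delta_j(u)+\delta_j(v)+\delta_j(y)$, for $j\ge3$, is at most $1-\gamma+o(1)$. This contradicts (c) with $x=u$. ∎

Let $z\ge0$ be an eigenvector for $\rho$ with $\|z\|^2=n$. Put
$$\varphi(t)=\kappa\Big(1-\big(1-\tfrac t{r-1}\big)^2\Big).$$
This function is strictly increasing and strictly concave on $[0,r-1]$. For $r=4$ it appears in Wu and Lu [13], who exploit its concavity on bounded templates. The next lemma needs no reduction to templates.

**Lemma 6.** *Every vertex satisfies $z_u=d(u)/(\kappa n)+o(1)$. For every vertex set $S$ of bounded size,*
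$$e(G)\le t_r(n)-\frac nr\sum_{u\in S}\delta(u)+o(n),\tag{3}$$
$$\rho\le\kappa n-\sum_{u\in S}\varphi(\delta(u))+o(1).\tag{4}$$

*Proof.* The adjacency matrix $A(G)$ is within $o(n)$ of $A(T_{n,r})$ in Frobenius norm. The second largest eigenvalue of $T_{n,r}$ is at most $0$, so that of $G$ is at most $o(n)$. Write $\mathbf 1=\beta z+z^\perp$, where $0\le\beta\le1$ and $z^\perp$ is orthogonal to $z$. Then
$$\kappa n^2-o(n^2)=\mathbf 1^{\mathsf T}A(G)\mathbf 1\le\beta^2\kappa n^2+o(n^2).$$
Thus $\beta=1-o(1)$ and $\|z-\mathbf 1\|^2=2n(1-\beta)=o(n)$. By Cauchy–Schwarz, $\rho z_u=\sum_{w\in N(u)}z_w=d(u)+o(n)$. This proves the first assertion.

Inequality (3) follows from Lemma 5(a) and $e(G)\le\kappa(n-|S|)^2/2+\sum_{u\in S}d(u)$.

For (4), put $\sigma=\sum_{u\in S}z_u^2$. Using the restriction of $z$ as a test vector for $G-S$ gives
$$\kappa(n-|S|)\ge\rho(G-S)\ge\rho\,\frac{n-2\sigma}{n-\sigma}=\rho-\kappa\sigma+o(1).$$
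Now substitute $z_u=1-\delta(u)/(r-1)+o(1)$. ∎

We also need a matching lower bound. Let $1\le k\le r-1$. Take a complete $r$-partite graph of order $n-1$ with parts of size $n/r+O(1)$. Delete $O(1)$ edges, and add a vertex of degree $\kappa n-kn/r+O(1)$. The resulting graph $G_0$ satisfies
$$\rho(G_0)\ge\kappa n-\varphi(k)-o(1).\tag{5}$$
To see this, give the new vertex weight $\eta=1-k/(r-1)$ and all other vertices weight $1$. The Rayleigh quotient is
$$\frac{\kappa(n-1)^2+2\eta^2\kappa n+O(1)}{n-1+\eta^2}=\kappa n-\kappa(1-\eta^2)+o(1).$$

**Lemma 7.** *Fix $1\le k\le r-1$. Suppose that $\rho\ge\kappa n-\varphi(k)-o(1)$, and that a bounded set $S$ has total deficiency at least $k-o(1)$. Then, along a subsequence, one vertex $v\in S$ has $\delta(v)=k+o(1)$, and every other vertex of $G$ has deficiency $o(1)$.*

*Proof.* We may assume that the deficiencies of the vertices of $S$ converge to $\tau_1,\dots,\tau_m$. By (4), $\sum\varphi(\tau_i)\le\varphi(k)$, so every $\tau_i\le k$.

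On $[0,k]$ we have $\varphi(\tau)\ge \tau\varphi(k)/k$, with equality only at the endpoints. Since $\sum \tau_i\ge k$, exactly one $\tau_i$ equals $k$ and the rest vanish. Let $v$ be the corresponding vertex. Applying (4) to $\{v,w\}$ gives $\delta(w)=o(1)$ for all $w\ne v$. ∎

## 3. Proof of Theorem 1

For (ii), we need only consider graphs with at least $t_r(n)-2n/r$ edges. For these, the bound follows from Lemma 5(d) and (3).

Now let $H$ have type I and put $c=c(H)$. Set $\varepsilon_1=\varepsilon_2=1$, and $\varepsilon_i=0$ for $i\ge3$. If $\sum n_i=n-1$, then
$$f(\mathbf n):=e(K(\mathbf n))+\sum_{i\ge3}n_i=\tfrac12\Big(n^2+1-\sum_i(n_i+\varepsilon_i)^2\Big).$$
Hence $f(\mathbf n)\le t_r(n+1)-n=t_r(n)-\lfloor n/r\rfloor$, with equality exactly when $\mathbf n$ is balanced. Since $e(Y(\mathbf n))=f(\mathbf n)+1$ and $e(X(\mathbf n;a,b))=f(\mathbf n)+a+b$, the claimed value is a lower bound for $\mathrm{ex}_{r+1}(n,H)$.

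### Structure

Let $G$ be edge-extremal or spectral-extremal. Section 2 applies to $G$. By Lemma 5(b), we may assume that $U_1$ contains an edge $uv$ with $\delta_2(u)+\delta_2(v)\ge1-o(1)$ and $\delta_2(u)\le\delta_2(v)$.

In the edge case, apply (3) to the sets $\{u,v,w\}$. This gives
$$\delta_2(u)\le\tfrac12+o(1),\qquad \delta_j(u),\delta_j(v)=o(1)\ \ (j\ge3),\qquad \delta(w)=o(1)\ \ (w\ne u,v).\tag{6}$$
In the spectral case, apply (5) to a balanced $Y(\mathbf n)$, and then Lemma 7 with $k=1$ and $S=\{u,v\}$. This gives (6) again, and in addition $\delta(u)=o(1)$ and $\delta(v)=1+o(1)$.

By (6) and Lemma 5(b), every edge inside a part contains $v$. So the sets $V_i=U_i\setminus\{v\}$ are independent. Put $n_i=|V_i|$ and $B_i=N(v)\cap V_i$. By (2), both $B_1$ and $B_2$ are nonempty. Let $m$ be the number of nonadjacent pairs in $B_1\times B_2$.

**Lemma 8.** *If $G$ has an edge between $B_1$ and $B_2$, then there are nonempty sets $C_1\subseteq B_1$ and $C_2\subseteq B_2$ such that $(|C_1|,|C_2|)$ is $X$-admissible and*
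$$|C_1|+|C_2|\ge|B_1|+|B_2|-m.$$

*Proof.* Fix an edge between $B_1$ and $B_2$. From each of the $m$ nonadjacent pairs, discard a vertex that is not on this edge. The remaining sets $C_1,C_2$ are nonempty, are completely joined, and satisfy the inequality.

Suppose that $(|C_1|,|C_2|)$ is not admissible. Shrink any $C_i$ with more than $h$ elements to size $h$; the pair stays inadmissible. By (6), the following sets are large:

* the common neighborhood of $C_2$ in $V_1$;
* the common neighborhood of $C_1$ in $V_2$;
* the common neighborhood of $C_1\cup C_2\cup\{v\}$ in $V_j$, for each $j\ge3$.

By (E), $G$ contains a graph $X(\mathbf n';|C_1|,|C_2|)$ whose parts exceed any prescribed constant. So $G$ contains $H$, a contradiction. ∎

### The edge problem

If there is an edge between $B_1$ and $B_2$, Lemma 8 gives $|B_1|+|B_2|-m\le c$. Otherwise,
$$|B_1|+|B_2|-m=1-(|B_1|-1)(|B_2|-1)\le1\le c.$$
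In either case,
$$e(G)\le f(\mathbf n)+|B_1|+|B_2|-m\le t_r(n)-\lfloor n/r\rfloor+c.$$
This proves the formula. The conditions for equality give the stated description of the edge-extremal graphs.

### The spectral problem

Let $G$ be spectral-extremal, and put $\alpha=(r-2)/(r-1)<1$. By Lemma 6, $z_v=\alpha+o(1)$, and $z_w=1+o(1)$ for $w\ne v$. Also $z_v>0$, since $v$ has a neighbor.

Define a graph $G'$ with the same parts $V_i$ and the same extra vertex $v$.

* If there is an edge between $B_1$ and $B_2$, let $G'=X(\mathbf n;|C_1|,|C_2|)$, with $v$ joined to the sets $C_1,C_2$ of Lemma 8. Put $m'=m$.
* Otherwise, let $G'=Y(\mathbf n)$, where $v$ keeps one neighbor in each of $B_1$ and $B_2$. Put $m'=m-1\ge|B_1|+|B_2|-2$.

In both cases $G'$ is $H$-free and not $r$-partite. In passing from $G$ to $G'$, we delete at most $m'$ edges, all at $v$, and we add at least $m'$ edges not at $v$. Hence
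$$z^{\mathsf T}(A(G')-A(G))z\ge2m'(1-\alpha-o(1)).$$
Extremality forces $m'=0$. Then $G\subseteq G'$, and so $G=G'$ because $G'$ is connected.

If $c=1$, it follows that $G=Y(\mathbf n)$. If $c\ge2$, then $Y(\mathbf n)$ is a proper subgraph of the $H$-free graph $X(\mathbf n;1,1)$. So $G=X(\mathbf n;a,b)$ for an admissible pair $(a,b)$. Reattaching $v$ according to an admissible pair with sum $c$ changes the quadratic form by $2z_v(c-a-b+o(1))$. Therefore $a+b=c$.

It remains to show that $\mathbf n$ is balanced. Suppose that $n_i+\varepsilon_i\ge n_j+\varepsilon_j+2$, and put
$$\Delta=n_i-n_j\ge1,\qquad L=\Delta+(\varepsilon_i-\varepsilon_j)\alpha .$$
Call the vertices outside $B_1\cup B_2\cup\{v\}$ *ordinary*. The ordinary vertices of $V_k$ have a common weight $\xi_k=1+o(1)$. Write $z(S)=\sum_{w\in S}z_w$. Since $B_1$ and $B_2$ are bounded, the eigenvalue equation gives
$$(\rho+n_k)\xi_k=z(V(G))-\varepsilon_k\alpha+o(1).$$
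Subtracting the equations for $i$ and $j$, we get
$$(\rho+n_j)(\xi_j-\xi_i)=\Delta\xi_i+(\varepsilon_i-\varepsilon_j)\alpha+o(1).$$
Hence $\rho(\xi_j-\xi_i)=\kappa L+o(\Delta)$.

Turn an ordinary vertex $w\in V_i$ into an ordinary vertex of $V_j$. The resulting graph $G^*$ is $H$-free and not $r$-partite. Let $N$ and $N^*$ be the old and new neighborhoods of $w$. Then
$$z(N^*)-z(N)=(\rho\xi_j-\xi_i)-\rho\xi_i=\kappa L-1+o(\Delta).$$
Let $z^*$ be the Perron vector of $G^*$ with $\|z^*\|^2=n$. Lemma 6 applies to $G^*$ too, and the same calculation for the reverse move gives
$$z^*(N)-z^*(N^*)=\kappa(2-L)-1+o(\Delta).$$
The standard two-eigenvector identity now yields
$$(\rho(G^*)-\rho)\,z^{\mathsf T}z^*=z^*_w\big(z(N^*)-z(N)\big)+z_w\big(z^*(N^*)-z^*(N)\big)=2\kappa(L-1)+o(\Delta).$$

If $\Delta\ge2$, then $L-1\ge\Delta-1-\alpha\ge(1-\alpha)\Delta/2$. If $\Delta=1$, then $\varepsilon_i=1$ and $\varepsilon_j=0$, so $r\ge3$ and $L-1=\alpha>0$. In both cases $\rho(G^*)>\rho$, a contradiction.

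Thus $\mathbf n$ is balanced and $e(G)=f(\mathbf n)+c=\mathrm{ex}_{r+1}(n,H)$. ∎

## 4. Proof of Theorem 2 and Corollary 4

In this section $r=2$. For a Perron vector $z$, write $S_i=z(V_i)$.

### Type I

By Theorem 1, it only remains to compare the graphs $X(\mathbf n;a,b)$ with $a+b=c\ge2$ and $n_2-n_1\in\{0,1\}$. Rescale $z$ so that $z_v=1$. The eigenvalue equations give
$$\rho S_1=n_1S_2+a,\qquad\rho S_2=n_2S_1+b,\qquad\rho^2=c+aS_2+bS_1.$$
Eliminating $S_1$ and $S_2$, we find that $\rho$ is a root $\lambda>\sqrt{n_1n_2}$ of
$$\lambda^2-n_1n_2=\frac{g(\lambda)}{\lambda^2-c},\qquad g(\lambda)=n_2a^2+n_1b^2+2ab\lambda .$$
In this range the left side increases and the right side decreases. So the root is unique, and increasing $g$ at the root increases it. Also $\rho=\sqrt{n_1n_2}+o(1)$.

If $n$ is odd, then $n_1=n_2$ and $g(\lambda)=n_1c^2+2ab(\lambda-n_1)$. So the best pair maximizes $ab$.

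If $n$ is even, then $n_2=n_1+1$, and every root under comparison is $n_1+\frac12+o(1)$. At these roots,
$$g(\lambda)=n_1c^2+a^2+2ab(\lambda-n_1)=n_1c^2+ac+o(1).$$
So the best pair maximizes $a$. In either case the graph is determined up to isomorphism.

### Type II

Here $H$ is triangle-free, because $H\subseteq Y(h,h)$.

**Lemma 9.** *For large $n_1,n_2$, the graph $Z(n_1,n_2;P,Q)$ contains $H$ if and only if $H$ has a critical edge $xy$ with*
$$d_H(x)-1\le|P|,\qquad d_H(y)-1\le|Q|,\qquad d_H(x)+d_H(y)-2\le|P\cup Q|.$$
*If $|P|\le|Q|$ and this graph is $H$-free, then $(|P|,|Q|)$ is $Z$-admissible. The converse holds when $P\subseteq Q$. The pair $(1,1)$ is $Z$-admissible, and every $Z$-admissible pair has $q<h$.*

*Proof.* The graph $Z-uv$ is bipartite. So a copy of $H$ in $Z$ must map a critical edge $xy$ to $uv$. As $H$ is triangle-free, the sets $N_H(x)\setminus\{y\}$ and $N_H(y)\setminus\{x\}$ are disjoint. This gives the three inequalities.

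Conversely, the inequalities allow us to map these two sets to disjoint subsets of $P$ and $Q$, by Hall's theorem. In a proper 2-coloring of $H-xy$, the vertices $x$ and $y$ have the same color. Map them to $u$ and $v$, map the rest of their color class into $V_2$, and map the remaining vertices into $V_1$.

The next two assertions follow from $|P\cup Q|\ge|Q|$, with equality when $P\subseteq Q$.

A critical edge lies on an odd cycle, so both its ends have degree at least two. Hence $(1,1)$ is admissible. Finally, a graph of type II has a critical edge with an end of degree two, and this excludes $q\ge h$. ∎

Let $G$ be edge-extremal or spectral-extremal. Compare $G$ with the graph $Z$ in which $P=Q$ is a single vertex and $|n_1-n_2|\le1$. This gives $e(G)\ge t_2(n)-n-O(1)$ or $\rho(G)\ge n/2-1-o(1)$, respectively. Since $\varphi(t)\ge t/2$ on $[0,1]$, in both cases Lemma 6 gives
$$\sum_{w\in S}\delta(w)\le2+o(1)\quad\text{for every bounded set }S.\tag{7}$$
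Let $u,v$ be the two vertices of largest deficiency. By (7), every other vertex has deficiency at most $2/3+o(1)$.

Fix $0<\gamma<1/3$, and call $w$ *heavy* if $\delta(w)\le1-\gamma$. All vertices other than $u,v$ are heavy. By Lemma 5(c), no vertex has heavy neighbors in both $U_1$ and $U_2$. A heavy vertex has a heavy neighbor in the opposite part, so it has none in its own part.

If at most one vertex were not heavy, these facts would make $G$ bipartite. So neither $u$ nor $v$ is heavy. As $\gamma$ was arbitrary, $\delta(u)$ and $\delta(v)$ are $1-o(1)$. By (7), all other deficiencies are $o(1)$.

The sets $V_i=U_i\setminus\{u,v\}$ are independent, and each of $u,v$ has neighbors in at most one of them. Since $G$ is not bipartite, $uv$ is an edge, and $u$ and $v$ both have neighbors in the same set, say $V_1$. Thus $G$ is a spanning subgraph of $Z=Z(n_1,n_2;P,Q)$, where $P=N(u)\cap V_1$ and $Q=N(v)\cap V_1$.

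Any $h$ vertices of $V_1$ have at least $h$ common neighbors in $V_2$ in the graph $G$. A copy of $H$ in $Z$ could therefore be moved into $G$ by replacing its vertices in $V_2$. So $Z$ is $H$-free, and extremality gives $G=Z$.

Since $e(Z)=n_1n_2+1+|P|+|Q|$, Lemma 9 proves the assertions about $\mathrm{ex}_3$ and $\mathrm{EX}_3$.

For the spectral assertion, we may assume that $p=|P|\le q=|Q|$. Put $i=|P\cap Q|$ and
$$\mathbf d=\binom pq,\qquad\zeta=\binom{z_u}{z_v},\qquad M(\lambda)=\begin{pmatrix}p&\lambda+i\\ \lambda+i&q\end{pmatrix}.$$
The eigenvalue equations give
$$\rho S_1=n_1S_2+\mathbf d^{\mathsf T}\zeta,\qquad\rho S_2=n_2S_1,\qquad\rho^2\zeta=M(\rho)\zeta+S_2\mathbf d.$$
Here $p,q,i<h$. Eliminating $S_1$, $S_2$ and $\zeta$, we obtain $\rho^2-n_1n_2=F(\rho)$, where, for $\lambda$ of order $n$,
$$F(\lambda)=n_2\sum_{k\ge0}\frac{\mathbf d^{\mathsf T}M(\lambda)^k\mathbf d}{\lambda^{2k+2}}=n_2\left(\frac{p^2+q^2}{\lambda^2}+\frac{2pq}{\lambda^3}+O(n^{-4})\right).$$
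The function $F$ is decreasing, and a pointwise larger $F$ gives a larger root. We now optimize in four steps.

1. Since $F=O(1/n)$, the integer $n_1n_2$ must be maximal. Hence $|n_1-n_2|\le1$.
2. For fixed $p,q$, the series is strictly increasing in $n_2$ and in $i$. By Lemma 9, it follows that $n_2\ge n_1$ and $P\subseteq Q$.
3. The first term of the expansion forces $p^2+q^2$ to be maximal among the admissible pairs.
4. Subject to this, the second term forces $pq$ to be maximal.

The values of $p^2+q^2$ and $pq$ determine $p\le q$. This completes the proof of Theorem 2. ∎

### Proof of Corollary 4

The vertices and edges that lie on every odd cycle of $H$ are exactly those of the exceptional path.

Suppose that $\ell=1$. Then $H-w$ is bipartite only when $w$ is a branch vertex, which has degree $k+1\ge3$. So $H$ has type I. The bipartition of the tree $H-w$ splits $N(w)$ into sets of sizes $1$ and $k$. Hence $(a,b)$ is $X$-admissible exactly when $a,b\le k-1$.

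Suppose that $\ell=2$ and some path has length one. Then $H$ contains a triangle, so it has type I. The middle vertex of the exceptional path shows that $(1,1)$ is not $X$-admissible. Hence $c(H)=1$.

In the remaining cases, an interior vertex of the exceptional path shows that $H$ has type II. For $\ell=2$, both critical edges have end degrees $2$ and $k+1$, so $(p,q)$ is $Z$-admissible exactly when $q\le k$. For $\ell\ge3$, some critical edge has both ends of degree two, so only $(1,1)$ is $Z$-admissible. Theorem 2 now gives the table. ∎

## 5. Proof of Theorem 3

### The case r = 2

For $k\ge2$, let $H_k$ have the $6k+5$ vertices $w,x,y,x',y',a_1,\dots,a_{3k},b_1,\dots,b_{3k}$. Its edges are:

* $wx$, $wy$ and $x'y'$;
* $xa_i$ and $yb_i$ for $1\le i\le3k$;
* $x'a_1$ and $x'a_2$;
* $y'b_j$ for $1\le j\le2k-1$.

The odd cycles of $H_k$ are the 7-cycles $w\,x\,a_i\,x'\,y'\,b_j\,y$ with $i\le2$ and $j\le2k-1$. So $\chi(H_k)=3$, and the critical edges are exactly $wx$, $wy$ and $x'y'$. The vertex $w$ shows that $H_k$ has type II.

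The critical edges have end degrees $(2,3k+1)$ or $(3,2k)$. Hence the $Z$-admissible pairs are $(1,q)$ with $q\le3k$, and $(p,q)$ with $2\le p\le q\le2k$. Thus $s(H_k)=4k$.

On the other hand, $1+9k^2>8k^2$, so $(p^*,q^*)=(1,3k)$. By Theorem 2, the spectral-extremal graph has exactly $\mathrm{ex}_3(n,H_k)-(k-1)$ edges. Take $k=D+1$. The graph $H_2$ has 17 vertices.

### The case r ≥ 3

For $t\ge3$, let $F_t$ be $K_{t,t}$ with one edge subdivided. Its critical edges are the two edges at the subdividing vertex, and each has an end of degree $t$. Let $H$ be the join
$$H=F_t\vee K_{r-2}=Y(t,t,1,\dots,1).$$
This graph is color-critical, has chromatic number $r+1$, has type II, and has $2t+r-1$ vertices. Let $G\in\mathrm{SPEX}_{r+1}(n,H)$. We show that
$$e(G)\le \mathrm{ex}_{r+1}(n,H)-2(t-2),$$
which proves the theorem.

**Step 1: a lower bound for $\rho(G)$.** In $T_{n-1,r}$, choose one vertex from each of the first three parts, and delete the three edges among them. Add a new vertex joined to these three vertices and to all of the other $r-3$ parts.

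In any proper $r$-coloring, the original parts receive $r$ distinct colors, and the new vertex sees all of them. So this graph is not $r$-partite.

The neighborhood of the new vertex is $(r-2)$-colorable, whereas every neighborhood in $H$ contains $K_{r-1}$. So no copy of $H$ uses the new vertex, and the graph is $H$-free. By (5), $\rho(G)\ge\kappa n-\varphi(2)-o(1)$.

**Step 2: the structure of $G$.** By Lemmas 5(d) and 7, one vertex $v$ has $\delta(v)=2+o(1)$, and all other vertices have deficiency $o(1)$. Say $v\in U_1$. By Lemma 5(b), the sets $V_i=U_i\setminus\{v\}$ are independent. Put $n_i=|V_i|$ and $B_i=N(v)\cap V_i$. Every $B_i$ is nonempty, since $G$ is not $r$-partite.

Lemma 5(a) gives $|B_1|=o(n)$. Lemma 5(b), applied to an edge from $v$ to $B_1$, lets us assume that $|B_2|=o(n)$. Lemma 5(c), with $x\in B_1$ and $y\in B_2$, then lets us assume that $|B_3|=o(n)$. As $\delta(v)=2+o(1)$, it follows that $\delta_j(v)=o(1)$ for $j\ge4$. From now on the indices $1,2,3$ play symmetric roles.

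We claim that every triple $(x_1,x_2,x_3)\in B_1\times B_2\times B_3$ spans at most one edge. Otherwise we may assume that $x_3$ is adjacent to both $x_1$ and $x_2$. Use (E) to choose pairwise completely joined sets consisting of:

* $t-1$ common neighbors of $x_2,x_3$ in $V_1\setminus\{x_1\}$;
* $t-1$ common neighbors of $x_1,x_3$ in $V_2\setminus\{x_2\}$;
* one common neighbor of $v,x_1,x_2,x_3$ in each $V_j$ with $j\ge4$.

Together with $v,x_1,x_2,x_3$, these vertices span a copy of $H$. This proves the claim.

Let $b_1\le b_2\le b_3$ be the sizes of $B_1,B_2,B_3$ in increasing order. Averaging over triples shows that the three edge densities between these sets sum to at most one. So the sets span at most $b_2b_3$ edges, and at least $b_1(b_2+b_3)$ crossing pairs are nonadjacent. Since
$$b_1+b_2+b_3-b_1(b_2+b_3)=1-(b_1-1)(b_2+b_3-1)\le1,$$
we obtain
$$e(G)\le e(K(\mathbf n))+\sum_{j\ge4}n_j+1.\tag{8}$$

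**Step 3: a graph with more edges.** Relabel the first three parts so that $n_2\le n_3$. Take disjoint sets $P,Q$ of size $t-2$, and put
$$G^+=Z(n_1-1,n_2;P,Q)\vee K(n_3,\dots,n_r).$$
This graph has order $n$ and chromatic number $r+1$. By (8),
$$e(G^+)=e(K(\mathbf n))+\sum_{j\ge4}n_j+1+(n_3-n_2)+2(t-2)\ge e(G)+2(t-2).$$

It remains to check that $G^+$ is $H$-free. Now let $V_1,\dots,V_r$ denote its parts and $u,v$ its two extra vertices. Suppose that it contains a copy of $H$.

The sets $V_1,\ V_2\cup\{u,v\},\ V_3,\dots,V_r$ properly color $G^+-uv$, so the copy uses $uv$. Each of $u,v$ has a neighbor in $V_1$ within the copy. Otherwise we could recolor that vertex and obtain an $r$-coloring of $H$.

As $P\cap Q=\varnothing$, neither $u$ nor $v$ is adjacent to all other vertices of the copy. So the $r-2$ dominating vertices of $H$ are common neighbors of $u$ and $v$, and they lie in $V_3\cup\dots\cup V_r$. There is one in each of these parts, and no other vertex of the copy lies there.

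Hence $F_t\subseteq Z(n_1-1,n_2;P,Q)$, with $uv$ as a critical edge. But $u$ and $v$ have degree $t-1$ in $Z$, while every critical edge of $F_t$ has an end of degree $t$. This contradiction completes the proof. ∎

## References

1. A. E. Brouwer, *Some lotto numbers from an extension of Turán's theorem*, Math. Centrum report ZW 152, 1981.
2. D. N. Desai, L. Kang, Y. Li, Z. Ni, M. Tait and J. Wang, *Spectral extremal graphs for intersecting cliques*, Linear Algebra Appl. 644 (2022).
3. L. Fang and H. Lin, *Non-bipartite graphs without theta subgraphs*, J. Algebraic Combin. 63 (2026), Art. 58; arXiv:2508.12855.
4. Y. Li and Y. Peng, *Refinement on spectral Turán's theorem*, SIAM J. Discrete Math. 37 (2023), 2462–2485.
5. H. Lin, B. Ning and B. Wu, *Eigenvalues and triangles in graphs*, Combin. Probab. Comput. 30 (2021), 258–270.
6. R. Liu and L. Miao, *Spectral Turán problem of non-bipartite graphs: Forbidden books*, arXiv:2506.04884.
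7. L. Miao, R. Liu and E. R. van Dam, *Turán number of books in non-bipartite graphs*, arXiv:2508.12578.
8. V. Nikiforov, *Stability for large forbidden subgraphs*, J. Graph Theory 62 (2009).
9. V. Nikiforov, *Spectral saturation: inverting the spectral Turán theorem*, Electron. J. Combin. 16 (2009), R33.
10. S. O and J. Wu, *A reduction principle for non-r-partite spectral extremal problems, with a complete multipartite classification*, arXiv:2607.00561.
11. M. Simonovits, *Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions*, Discrete Math. 7 (1974).
12. Wang, Chen and Zhang, *Non-r-partite graphs without complete split subgraphs*, arXiv:2508.12210.
13. Q. Wu and Y. Lu, *A counterexample to the Fang–Lin conjecture: Edge and spectral extremality diverge near a Turán graph*, arXiv:2609.37208.
14. Q. Yuan, R. Liu and S. Zhou, *The exact Turán number of the even wheel $W_{2k+2}$ among non-3-partite graphs*, arXiv:2608.24681.
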